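\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Duality in Nonleptonic $B$ Decays --\\ Sharp Limits in Four Dimensions}

\vspace{.6cm}
{\Large\bf Abstract}
\end{center}

I bound the violation of local duality caused by hadronization of the light quark pair in $b\to c\bar ud$, in four-dimensional QCD at large $N_c$. The inputs are positivity, smoothness of the vacuum correlator near its short-distance singularity, and a mild scaling condition on the $b\to c$ form factors. The violation is at most of order $m_b^{-3/2}$, so it cannot supply a $1/m_b$ correction. For a Regge spectrum it is exactly of order $m_b^{-3}$. Its coefficient is fixed by $B\to D^*$ at zero recoil, up to one factor that I confine between $-0.208$ and $+0.094$. Both limits are optimal: equally spaced narrow resonances attain them. I extend the bound to $b\to c\bar cs$ and identify the origin of a $1/m_b$ effect reported earlier.

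\tableofcontents
\vspace{1cm}

Every prediction of a beauty lifetime equates a sum over hadrons with a calculation done for quarks. How large can the difference be? How fast does it fall with $m_b$? Which states produce it?

These questions can be approached in two ways:

\noindent {\bf (A)} Choose a spectrum, or a solvable theory, and compute the difference there.

\noindent {\bf (B)} Keep only a few properties that QCD is believed to have, and find the largest difference they allow.

Bigi's review \cite{BIGI} stressed that duality lacked a theory and expected it to be less accurate in nonleptonic than in semileptonic decays. Its analytical evidence came from route {\bf (A)} in two dimensions. Here I follow route {\bf (B)} in four.

\section{Earlier Landmarks and New Results}

For nonleptonic widths the main findings so far are these:
\begin{itemize}
\item Numerical sums in the 't~Hooft model suggested a $1/m_Q$ violation \cite{GL}. Analytical work found $1/m_Q^9$ for a massless light pair. For a massive pair it estimated $1/m_Q^{7/2}$, caused by the thresholds for the pair's resonances \cite{BSUV}. The mechanism studied below is the four-dimensional relative of that one.
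\item In four dimensions violations have been modelled by instantons and by towers of resonances \cite{MODELS,BOITO}.
\item Ligeti and Manohar \cite{LM} expressed the large-$N_c$ width through the semileptonic spectrum and the light-quark spectral function. From simulated spectra they estimated violations of at most about 5\%. They used perturbation theory for the spectral function above 2--3~GeV$^2$, and so did not test it near the kinematic endpoint.
\item Grinstein and Savrov \cite{GS}, building on Ref.~\cite{SHIF}, reported a $1/m_b$ violation in four dimensions at large $N_c$.
\end{itemize}
The heavy quark expansion has meanwhile reached orders $\alpha_s^2$ and $1/m_b^4$ \cite{HQE}. I know of no bound on the oscillating terms that it omits from the nonleptonic width.

Let $\delta\Gamma$ be the true $b\to c\bar ud$ width minus the width obtained with the short-distance spectral function of the light current. The semileptonic spectrum is kept exact in both. Take $N_c\to\infty$, then $m_b\to\infty$ at fixed $r=m_c/m_b\in(0,1)$, and write
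\begin{equation}
\frac{\delta\Gamma}{\Gamma_0}=K(r)\left(\frac{\Delta s}{m_b^2}\right)^{3/2}Z(m_b),
\qquad K(r)=\frac{24\,r^{3/2}(1-r)^2}{z(r)} .
\label{main}
\end{equation}
Here $\Gamma_0$ is the free-quark width and $z=1-8r^2+8r^6-r^8-24r^4\ln r$. The interval $\Delta s$, defined in Eq.~(\ref{ds}), is set by the nearest singularity of the vacuum correlator away from the origin. Under the two assumptions of Sect.~\ref{assume} I show the following.
\begin{itemize}
\item With $\zeta(\cdot,\theta)$ the Hurwitz zeta function,
\begin{gather}
Z_-\le\liminf Z\le\limsup Z\le Z_+,\label{limits}\\
Z_-=\zeta(-\tfrac12)\simeq-0.2079,\qquad
Z_+=\max_{0<\theta\le1}\zeta(-\tfrac12,\theta)\simeq0.0934 .\nonumber
\end{gather}
Neither constant can be improved under these assumptions.
\item If the correlator is smooth at short real times, then $\Delta s\propto m_b$ and $\delta\Gamma/\Gamma_0=O(m_b^{-3/2})$.
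\item In the Regge case $\Delta s$ is constant and $\delta\Gamma/\Gamma_0=O(m_b^{-3})$. This order is actually present whenever there is a tower of narrow resonances whose decay constants do not tend to zero.
\end{itemize}

I first set up the width and the assumptions. I then solve the extremal problem for the vacuum correlator, sum over all charmed states, and discuss what the result does and does not cover.

\section{The Nonleptonic Width at Large $N_c$}

\subsection{Factorization and the Zero-Recoil Edge}

In the planar limit the Wilson coefficients become $c_1=1$ and $c_2=O(1/N_c)$, and the two currents factorize. For massless $u$ and $d$ quarks \cite{LM},
\begin{equation}
\Gamma=\Gamma_\pi+\int ds\,\rho(s)\,w(s),\qquad
w(s)=N_c|V_{ud}|^2\,\frac{d\Gamma_{SL}}{ds},\qquad s=q^2 .
\label{fact}
\end{equation}
The positive measure $\rho$ is the average of the spin-one vector and axial spectral functions, normalized to unity for free quarks. It does not depend on the heavy masses. The pion term $\Gamma_\pi\propto f_\pi^2w(0)$ is kept exactly throughout and drops out of $\delta\Gamma$.

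The spectrum is a sum $w=\sum_Xw_X$ over all charmed mesons with $M_X<M_B$. In terms of the helicity amplitudes,
\begin{equation}
w_X=\frac{C\,|\vec p\,|\,s}{12M_B^2}\sum_{\lambda=\pm,0}|H_\lambda|^2,\qquad
C=\frac{N_c|V_{ud}V_{cb}|^2G_F^2}{8\pi^3},
\label{wX}
\end{equation}
where a sum over the spin states of $X$ is understood and
\[
|\vec p\,|=\frac{\sqrt{(s_X-s)\,[(M_B+M_X)^2-s]}}{2M_B},\qquad s_X=(M_B-M_X)^2 .
\]
Define $F_X$ by $\sum|H_\lambda|^2=12M_BM_XF_X^2$ at $s=s_X$. Each channel then ends in a square-root edge,
\begin{equation}
w_X\simeq c_X\,(s_X-s)^{1/2},\qquad c_X=C\,(M_X/M_B)^{3/2}\,s_X\,F_X^2 .
\label{edge}
\end{equation}
$F_{D^*}$ is the zero-recoil form factor familiar from the extraction of $|V_{cb}|$. Heavy quark symmetry and the zero-recoil sum rules \cite{SR} give
\begin{equation}
F_{D^*}\to1,\qquad \sum_{X\ne D^*}F_X^2\to0,
\label{luke}
\end{equation}
with corrections of order $\alpha_s(m_Q)$ and $\Lambda^2/m_Q^2$.

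\subsection{The Short-Distance Spectral Function}

I treat two cases together. Put $u=s^{a/2}$ with $a=1$ or $2$, and define
\[
d\mu(u)=\rho\,du\quad(u\ge0),\qquad \hat\mu(\tau)=\int e^{-i\tau u}\,d\mu(u).
\]
For $a=1$, $\hat\mu''$ is proportional to the zero-momentum correlator of spatial currents at real time $\tau$. For $a=2$, $\hat\mu$ is the Borel-transformed correlator at imaginary Borel parameter. In both cases the operator product expansion (OPE) describes the singularity at $\tau=0$.

To isolate this singularity, choose a real even function $\eta$ whose Fourier transform $\hat\eta$ is smooth, equals one near $\tau=0$, and has compact support in $|\tau|<\tau_0$. The short-distance spectral function and the remainder are
\begin{equation}
\bar\mu=\eta*\mu,\qquad d\nu=d\mu-\bar\mu\,du .
\end{equation}
The function $\bar\mu$ is smooth and decreases faster than any power as $u\to-\infty$.

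\subsection{Two Assumptions}
\label{assume}

\noindent{\bf (H1)} {\em There is a $\tau_0>0$ such that $\hat\mu$ is smooth for $0<|\tau|<\tau_0$. Its singularity at the origin is that of asymptotic freedom, in the weak sense that $\bar\mu(u)\to1$ as $u\to\infty$.}

\medskip
For $a=1$ this allows the singularities at finite or infinite distance to which duality violations are usually attributed \cite{MODELS}. It only forbids them to accumulate at the origin. The case $a=2$ covers asymptotically linear Regge spectra, whose singularities lie at multiples of $2\pi$ divided by the spacing in $s$ \cite{BOITO}. I call it the Regge case, although no particular spectrum is assumed.

Under (H1), two choices of $\eta$ change $\bar\mu$ by a function whose Fourier transform is smooth, compactly supported and zero near the origin. That function and its fractional integrals decrease faster than any power. So the asymptotics of $\bar\mu$ are fixed by arbitrarily small $\tau$, as they should be. I set
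\begin{equation}
d=\frac{2\pi}{\tau_0},\qquad
\Delta s=d\,\frac{ds}{du}\bigg|_{s_{D^*}}=
\begin{cases}4\pi(M_B-M_{D^*})/\tau_0,&a=1,\\ 2\pi/\tau_0,&a=2.\end{cases}
\label{ds}
\end{equation}

Next, let $U=M_B^a$ and $u_X=s_X^{a/2}$. On $0\le u\le u_X$ write
\begin{equation}
W_X(u)=w_X\frac{ds}{du}=(u_X-u)^{1/2}g_X(u),\qquad
g_X(u_X)=c_X\Big(\frac{ds}{du}\Big)^{3/2}_{u_X}.
\label{g}
\end{equation}
The $g_X$ are smooth, being kinematic factors times squared form factors. Their variation is measured by
\[
{\cal N}=\sum_X\left(U\sup|g_X'|+U^2\sup|g_X''|\right).
\]

\noindent{\bf (H2)} {\em The ratio ${\cal N}/g_{D^*}(u_{D^*})$ grows more slowly than $(U/d)^{1/2}$.}

\medskip
Heavy quark scaling leads one to expect much more, namely a bounded ratio up to radiative logarithms. In the static limit the form factors depend only on $v\cdot v'$, and completeness expresses the sums of their squared derivatives through derivatives of the elastic Isgur--Wise function \cite{BJ}. (H2) tolerates any growth slower than $m_b^{a/2}$.

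Since $\bar\mu$ has a small tail at $u<0$, the weights must be continued there. Write
\begin{equation}
W_X(u)=g_X(u_X)\,(u_X-u)_+^{1/2}+y_X(u),
\label{split}
\end{equation}
where $x_+=\max(x,0)$. Let $y_X$ vanish above $u_X$ and continue it along its tangent line below $u=0$. The quantity in Eq.~(\ref{main}) is then
\begin{equation}
\delta\Gamma=\sum_X\int W_X\,d\nu .
\label{def}
\end{equation}
Sect.~\ref{sum} shows that neither this continuation nor the choice of $\eta$ affects the leading term.

\section{The Vacuum Correlator -- How Large Can Its Oscillations Be?}

An edge $(u_X-u)^{1/2}$ probes $\nu$ through the case $\sigma=\frac12$ of
\begin{equation}
R_\sigma(u)=\int(u-v)_+^\sigma\,d\nu(v).
\end{equation}
To bound it I squeeze the edge between two functions that contain only frequencies below $\tau_0$. This method goes back to Beurling and Selberg. It was applied to Tauberian theorems in Ref.~\cite{GV} and to conformal spectra in Ref.~\cite{MP}. The construction below adapts the Laplace transform technique used in Ref.~\cite{LITT} for integer powers and other truncated functions.

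\subsection{Two Extremal Functions}

{\em Let $0<\sigma<1$ and $f(x)=x_+^\sigma$. There are continuous functions $E_+\ge0\ge E_-$, both $O(x^{-2})$ at infinity, such that the Fourier transforms of $f+E_\pm$ are supported in $[-2\pi,2\pi]$ and}
\begin{equation}
\int E_+\,dx=\max_{0<\theta\le1}\zeta(-\sigma,\theta),\qquad
\int E_-\,dx=\min_{0<\theta\le1}\zeta(-\sigma,\theta)=\zeta(-\sigma).
\label{lemma}
\end{equation}
The proof has four steps.

\medskip\noindent
(i) {\em A Laplace transform.} For $0<\theta\le1$ put
\[
\phi(\lambda)=\frac{\lambda e^{-\theta\lambda}}{1-e^{-\lambda}},\qquad
S(z)=\frac{\sin^2\pi(z-\theta)}{\pi^2}.
\]
Expand $\phi$ in geometric series on the two half-lines. For $\theta-1<{\rm Re}\,z<\theta$ this gives
\[
\int_{-\infty}^\infty e^{\lambda z}\phi\,d\lambda=\sum_{n\in\mathbb Z}\frac1{(n+\theta-z)^2}=\frac1{S(z)} .
\]
Now define
\begin{equation}
h(\lambda)=\frac{\sigma}{\Gamma(1-\sigma)}\int_0^\infty\big[\phi(\lambda)-\phi(\lambda+t)\big]\frac{dt}{t^{1+\sigma}} .
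\label{h}
\end{equation}
Since $\phi'$ and $\phi''$ are bounded, so is $h'$. Also $h=O(\lambda e^{-\theta\lambda})$ as $\lambda\to+\infty$. Using $\int_0^\infty(1-e^{-tz})\,t^{-1-\sigma}dt=z^\sigma\,\Gamma(1-\sigma)/\sigma$, one obtains
\begin{equation}
\int_{-\infty}^\infty e^{\lambda z}h(\lambda)\,d\lambda=\frac{z^\sigma}{S(z)},\qquad 0<{\rm Re}\,z<\theta .
\label{lap}
\end{equation}

\noindent
(ii) {\em Two choices of $\theta$.} One has
\[
(\ln\phi)''=\frac1{4\sinh^2(\lambda/2)}-\frac1{\lambda^2}<0 .
\]
Hence $\phi(\lambda+t)/\phi(\lambda)$ decreases with $\lambda$, and by Eq.~(\ref{h}) the ratio $h/\phi$ increases.

The number $h(0)$ depends continuously on $\theta$. It is positive at $\theta=\frac12$, where $\phi(t)<\phi(0)=1$. It tends to $-\infty$ as $\theta\to0$, because $\phi(t)$ then approaches a function that grows linearly. For $E_+$ choose $\theta$ so that $h(0)=0$. Then $h(\lambda)-h(0)$ has the sign of $\lambda$.

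For $E_-$ choose $\theta=1$. Now $\phi=\frac\lambda2\coth\frac\lambda2-\frac\lambda2$ is convex, so $h$ decreases and $h(\lambda)-h(0)$ has the sign of $-\lambda$.

In both cases $S(0)h(0)=0$, so $S(z)h(0)/z$ is entire.

\medskip\noindent
(iii) {\em The entire function.} Set
\[
G(z)=\begin{cases}
\displaystyle S(z)\Big[\int_0^\infty e^{\lambda z}h(\lambda)\,d\lambda+\frac{h(0)}z\Big],&{\rm Re}\,z<\theta,\\[3mm]
\displaystyle z^\sigma-S(z)\int_{-\infty}^0e^{\lambda z}\,[h(\lambda)-h(0)]\,d\lambda,&{\rm Re}\,z>0 .
\end{cases}
\]
By Eq.~(\ref{lap}) the two expressions agree in the common strip, so $G$ is entire. Using the first for ${\rm Re}\,z\le\theta/2$ and the second elsewhere gives
\[
|G(z)|\le{\rm const}\,(1+|z|)\,e^{2\pi|{\rm Im}\,z|}.
\]
By the Paley--Wiener--Schwartz theorem, $\hat G$ is supported in $[-2\pi,2\pi]$. On the real axis $E=G-f$ equals
\[
E(x)=\begin{cases}
\displaystyle S(x)\int_0^\infty e^{\lambda x}\,[h(\lambda)-h(0)]\,d\lambda,&x<0,\\[3mm]
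\displaystyle -S(x)\int_{-\infty}^0e^{\lambda x}\,[h(\lambda)-h(0)]\,d\lambda,&x>0 .
\end{cases}
\]
Step (ii) gives the required signs. Moreover $|E(x)|\le S(x)\sup|h'|/x^2$, and $E$ vanishes on $\theta+\mathbb Z$.

\medskip\noindent
(iv) {\em The integrals.} For $|\tau|\ge2\pi$ one has $\hat E(\tau)=-\hat f(\tau)=-\Gamma(1+\sigma)(i\tau)^{-1-\sigma}$. Hurwitz's formula reads
\begin{equation}
\zeta(-\sigma,\theta')=\Gamma(1+\sigma)\sum_{k\ne0}\frac{e^{2\pi ik\theta'}}{(2\pi ik)^{1+\sigma}},\qquad 0<\theta'\le1 .
\label{hur}
\end{equation}
Poisson summation therefore gives
\[
\sum_{n\in\mathbb Z}E(n+\theta')=\int E\,dx-\zeta(-\sigma,\theta').
\]
The left side has the sign of $E$ for every $\theta'$ and vanishes at $\theta'=\theta$. This proves Eq.~(\ref{lemma}).

For $\sigma=\frac12$ the two integrals are the constants $Z_\pm$ of Eq.~(\ref{limits}). The Euler--Maclaurin formula places the maximum at $\theta\simeq0.303$, with the value quoted there.

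\subsection{Upper Limits from Positivity}

Fix any $d'>d$ and choose $\hat\eta=1$ on a neighbourhood of $[-2\pi/d',2\pi/d']$. By (H1), $\bar\mu$ is bounded.

The mass of $\mu$ in unit intervals is bounded too. To see this, take a rapidly decreasing $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and with $\hat\chi$ supported where $\hat\eta=1$. Then $\mu*\chi=\bar\mu*\chi$ is bounded. All convolutions below therefore converge absolutely.

Let ${\cal E}_\pm(x)=d'^{\,\sigma}E_\pm(x/d')$. Convolution with $\eta$ leaves $f+{\cal E}_\pm$ unchanged, so $f-\eta*f=\eta*{\cal E}_\pm-{\cal E}_\pm$. It follows that
\[
R_\sigma=\mu*(f-\eta*f)=\bar\mu*{\cal E}_\pm-\mu*{\cal E}_\pm .
\]
Since $\mu$ is positive, the last term has a definite sign. Thus, for {\em every} $u$,
\begin{equation}
(\bar\mu*{\cal E}_-)(u)\le R_\sigma(u)\le(\bar\mu*{\cal E}_+)(u).
\label{squeeze}
\end{equation}

Two consequences will be needed. First, $R_{1/2}$ is bounded, and as $u\to\infty$ the outer members tend to $Z_\mp d'^{\,3/2}$ by dominated convergence. A change of $\eta$ alters $R_{1/2}$ only by a rapidly decreasing function, so I may let $d'\to d$:
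\begin{equation}
Z_-\,d^{3/2}\le\liminf_{u\to\infty}R_{1/2}\le\limsup_{u\to\infty}R_{1/2}\le Z_+\,d^{3/2}.
\label{Rhalf}
\end{equation}
Second, as $\sigma\to1$ the series (\ref{hur}) converges uniformly to $-\frac12(\theta'^2-\theta'+\frac16)$, whose modulus is at most $\frac1{12}$. Hence
\begin{equation}
|R_1(u)|\le\frac{d'^{\,2}}{12}\,\sup|\bar\mu| .
\label{Rone}
\end{equation}

\subsection{Narrow Resonances as the Worst Case}
\label{comb}

Take the comb $d\mu/du=d\sum_{n\ge0}\delta(u-u_0-nd)$ with $u_0>0$. Its Fourier transform is singular only at multiples of $\tau_0$, and $\bar\mu\to1$. It therefore obeys (H1).

The kernel $f-\eta*f$ has Fourier transform $(1-\hat\eta)\hat f$ and decreases faster than any power. At large $u$ the comb may thus be extended to all integers $n$. Poisson summation and Eq.~(\ref{hur}) then give
\begin{equation}
R_{1/2}(u)=d^{3/2}\,\zeta(-\tfrac12,\theta)+O(u^{-k})\quad\hbox{for every }k,
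\end{equation}
where $\theta d$ is the distance from $u$ to the nearest resonance below it. Both limits in Eq.~(\ref{Rhalf}) are attained.

The equidistant comb is usually offered as one model among many. For this observable it is the worst case. At given $\tau_0$, no choice of widths, spacings or couplings produces a larger asymptotic violation.

\subsection{A Lower Limit}

Narrow resonances also force an oscillation. Suppose $\mu$ has point masses of weight at least $A>0$ at positions $u_n\to\infty$, and put $\Omega=\limsup R_{1/2}-\liminf R_{1/2}$.

The identity $x_+^{1/2}*x_+^{-1/2}=\frac\pi2x_+$ expresses $R_1$ through $R_{1/2}$. Taking a second difference with step $\ell$ at $u_n$ gives
\begin{equation}
\int(\ell-|v-u_n|)_+\,d\nu(v)=\frac2\pi\int k_\ell(u_n-v)\,R_{1/2}(v)\,dv,
\label{second}
\end{equation}
where
\[
k_\ell(x)=(x+\ell)_+^{-1/2}-2x_+^{-1/2}+(x-\ell)_+^{-1/2}
\]
and each term is zero for negative argument.

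The kernel $k_\ell$ is integrable and has zero integral. It is negative exactly on $(0,\ell)$, where its integral is $-(6-2\sqrt2)\sqrt\ell$. The right side of Eq.~(\ref{second}) is therefore at most $\frac2\pi(6-2\sqrt2)\sqrt\ell\,\Omega+o(1)$. By positivity and (H1), the left side is at least $A\ell-\ell^2+o(1)$. The choice $\ell=A/3$ yields
\begin{equation}
\Omega\ge\frac{\pi A^{3/2}}{3\sqrt3\,(6-2\sqrt2)}>0.19\,A^{3/2}.
\label{lower}
\end{equation}
For comparison, Eq.~(\ref{Rhalf}) gives $\Omega<0.302\,d^{3/2}$.

\section{From the Correlator to the $B$ Width}

\subsection{Summing over All Charmed States}
\label{sum}

The function $y_X$ of Eq.~(\ref{split}) vanishes at $u_X$ together with its first derivative, and it is linear below zero. So for all real $v$,
\[
y_X(v)=\int_0^{u_X}(u-v)_+\,y_X''(u)\,du .
\]
Inserting this in Eq.~(\ref{def}) gives the exact relation
\begin{equation}
\delta\Gamma=\sum_X\Big[g_X(u_X)\,R_{1/2}(u_X)+\int_0^{u_X}y_X''(u)\,R_1(u)\,du\Big].
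\label{exact}
\end{equation}
With $x=u_X-u$ one has $y_X=x^{1/2}[g_X(u)-g_X(u_X)]$. Differentiating twice and using the mean value theorem,
\[
|y_X''|\le\tfrac54\,x^{-1/2}\sup|g_X'|+x^{1/2}\sup|g_X''| .
\]
Since $u_X\le U$, this gives $\sum_X\int|y_X''|\,du\le\frac52\,{\cal N}\,U^{-1/2}$. Together with Eq.~(\ref{Rone}),
\begin{equation}
\Big|\,\delta\Gamma-\sum_Xg_X(u_X)\,R_{1/2}(u_X)\Big|\le\frac5{24}\,\frac{d'^{\,2}}{U^{1/2}}\,{\cal N}\,\sup|\bar\mu| .
\label{finite}
\end{equation}
Eqs.~(\ref{squeeze}) and (\ref{finite}) hold at finite quark masses and include every charmed state.

Now take the heavy quark limit. By (H2) the right side of Eq.~(\ref{finite}) is $o(g_{D^*}(u_{D^*}))$. By Eqs.~(\ref{edge}) and (\ref{g}), $g_X(u_X)/g_{D^*}(u_{D^*})\le{\rm const}\,F_X^2/F_{D^*}^2$ at fixed $r$. Since $R_{1/2}$ is bounded, Eq.~(\ref{luke}) makes the sum over all $X\ne D^*$ negligible as well. What remains is
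\begin{equation}
\delta\Gamma=c_{D^*}\,(\Delta s)^{3/2}\left[\frac{R_{1/2}(u_{D^*})}{d^{3/2}}+o(1)\right].
\label{lead}
\end{equation}

The conventions in Eq.~(\ref{def}) do not affect this result. Changing $\eta$ adds rapidly decreasing functions to $R_{1/2}$ and $R_1$, which the same estimates absorb in the $o(1)$. Continuing the $g_X$ to $u<0$ in any other way with comparable bounds on their derivatives adds $\sum_X\int_{u<0}y_X''R_1\,du=O({\cal N}/U)$, because $R_1$ falls rapidly there.

Finally, $\Gamma_0=C\,m_b^5\,z(r)/24$, while $c_{D^*}=C\,r^{3/2}(1-r)^2m_b^2\,[1+o(1)]$. Thus Eq.~(\ref{lead}) is Eq.~(\ref{main}) with
\begin{equation}
Z(m_b)=d^{-3/2}R_{1/2}(u_{D^*})+o(1).
\end{equation}
The function $R_{1/2}$ is independent of $m_b$, and $u_{D^*}$ passes through all large values as $m_b$ grows. The statements of Sect.~1 follow:
\begin{itemize}
\item Eq.~(\ref{Rhalf}) gives the limits (\ref{limits}), and Sect.~\ref{comb} shows that they are optimal.
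\item Eq.~(\ref{ds}) gives the orders $m_b^{-3/2}$ and $m_b^{-3}$.
\item Eq.~(\ref{lower}) gives $\limsup Z-\liminf Z>0.19\,(A/d)^{3/2}$. For $a=2$ the weight of a resonance is proportional to the square of its decay constant, so the order $m_b^{-3}$ is then exact.
\end{itemize}

\subsection{$b\to c\bar cs$ and a Reported $1/m_b$ Effect}

The $\bar cs$ current is not conserved. Neglecting $m_s$, the product $\rho\sum|H_\lambda|^2$ becomes $\rho_T\sum|H_\lambda|^2+\rho_L|H_t|^2$, where $H_t$ is the timelike amplitude. Both spectral functions are positive. For free quarks, with $\xi=m_c^2/s$,
\[
\rho_T^0=(1-\xi)^2(1+\xi/2),\qquad \rho_L^0=\tfrac32\,\xi(1-\xi)^2 .
\]

The spectral functions now depend on $m_c$, so I must assume (H1), with $a=1$, uniformly in $m_c$. That is, $\tau_0$ is fixed, and for each $\eta$ the functions $\bar\mu_{T,L}$ are uniformly bounded and tend to $\rho^0_{T,L}$, locally uniformly in $0<\xi<1$. (H2) must include the longitudinal terms.

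Eqs.~(\ref{squeeze}) and (\ref{finite}) then apply to each part separately. At zero recoil only the $D$ contributes to $H_t$ in the heavy quark limit, with $|H_t|^2=4M_BM_D$. For $r<\frac12$ the steps leading to Eq.~(\ref{lead}) give
\begin{equation}
\delta\Gamma_{c\bar cs}=\Big|\frac{V_{cs}}{V_{ud}}\Big|^2c_{D^*}(\Delta s)^{3/2}
\left[\rho_T^0Z_T+\tfrac13\rho_L^0Z_L\right]_{\xi=r^2/(1-r)^2},
\end{equation}
with $Z_T$ and $Z_L$ each obeying Eq.~(\ref{limits}). Again there is no room for a $1/m_b$ term.

The effect reported in Ref.~\cite{GS} has a different origin. That paper considers two heavy final quarks of mass $M$, with $m_b=2M+\Delta$ and $M\gg\Delta\gg\Lambda$. It finds the hadronic width short of the partonic one by the fraction $\frac13(\rho_{IW}^2-\frac14)\Delta/M$, where $\rho_{IW}^2$ is the Isgur--Wise slope.

On the $b\to c$ side, however, its sum contains only $D$ and $D^*$. By Bjorken's sum rule \cite{BJ} the excited states add the fraction $2(\rho_{IW}^2-\frac14)(v\cdot v'-1)$. Here $v\cdot v'-1=(\Delta-\epsilon)/2M$, and the excitation energy $\epsilon$ of the emitted meson has the distribution $\epsilon^2(\Delta-\epsilon)^{1/2}$ \cite{GS}. The mean of $\Delta-\epsilon$ is $\Delta/3$. The omitted states therefore supply exactly the reported deficit.

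\subsection{An Illustration with Physical Masses}

Every factor in $c_{D^*}$ is measured. Take $|V_{cb}|F_{D^*}=0.035$, $M_B=5.28$~GeV, $M_{D^*}=2.01$~GeV and $\Gamma_{SL}=4.4\times10^{-14}$~GeV. For $\Delta s$ take the radial Regge slope, $1.35$~GeV$^2$ \cite{REGGE}. The leading term in Eq.~(\ref{lead}) is then
\begin{equation}
\frac{\delta\Gamma}{N_c|V_{ud}|^2\,\Gamma_{SL}}\simeq0.060\,Z ,
\end{equation}
which lies between $-1.3\%$ and $+0.6\%$.

Ref.~\cite{BIGI} proposed comparing $B_s$ with $B$ to expose accidental resonance effects in semileptonic decays. The analogous comparison of lifetimes is a weak test of the present effect. The two edges lie at $10.69$ and $10.59$~GeV$^2$, less than a tenth of a Regge period apart, so both mesons probe almost the same point of $R_{1/2}$.

\subsection{On the Limits of the Result}

Four restrictions should be kept in mind.

\noindent (i) (H1) and (H2) are assumptions. I have not derived them from the QCD Lagrangian.

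\noindent (ii) Large $N_c$ is needed for Eq.~(\ref{fact}). The upper limits on $R_\sigma$ also hold for resonances of finite width, but the nonfactorizable $c_1c_2$ term present at $N_c=3$ is not covered.

\noindent (iii) I have bounded the violation that is specific to nonleptonic decays. The rest, $\Gamma-\delta\Gamma$, is the pion term plus an integral of the measurable semileptonic spectrum with a smooth weight. Its agreement with the heavy quark expansion is the usual question of semileptonic duality \cite{CGG}, which I do not address.

\noindent (iv) The percentages above evaluate the leading asymptotic term and are not rigorous limits at the physical $m_b$. For $a=1$ and $\tau_0=1$~fm one finds $\Delta s\simeq8$~GeV$^2$, too large for the leading term to be numerically useful.

\section{Conclusions \& Outlook}

At large $N_c$, and under (H1) and (H2), the duality violation specific to nonleptonic $B$ decays can be quantified without choosing a spectrum.
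\begin{itemize}
\item At leading order it comes from one place: the point where the light-quark spectral function meets the zero-recoil edge of $B\to D^*$. Its coefficient involves the same form factor as the exclusive determination of $|V_{cb}|$.
\item It is at most of order $m_b^{-3/2}$. A $1/m_b$ correction to the nonleptonic width would have to be present already in the semileptonic spectrum.
\item For Regge towers of narrow resonances it is of order $m_b^{-3}$, formally the same order as the spectator effects. Finite widths are expected to damp it in the real world.
\item The remaining factor lies between $\zeta(-\frac12)$ and the maximum of $\zeta(-\frac12,\theta)$. Equally spaced narrow resonances reach both ends.
\item That factor is a property of the vacuum correlator alone. Isovector $e^+e^-$ data around $\sqrt s=3.3$~GeV would probe its vector part. A comparable bound on the nonfactorizable term remains an open problem.
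\end{itemize}

\end{document}
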